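# A short algebraic proof of Combot's theorem on hyperexponential 1-forms, without Schanuel's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assuming Schanuel's conjecture, Combot proved that the integral of a closed 1-form $H\omega$, with $H$ transcendental hyperexponential and $\omega$ rational, is a univariate function of a rational function plus a rational multiple of $H$. We give a short, unconditional and purely algebraic proof. The main step shows that, modulo exact forms, $H\omega$ is divisible by every power of a suitable rational function.

## 1. Introduction

### The statement

Let $k$ be an algebraically closed field of characteristic $0$, and let $E=k(x_1,\dots,x_n)$. A *form* means a 1-form with coefficients in $E$. A function $H$ is *hyperexponential* if $\eta=dH/H$ is a form, which is then closed. Put
$$\nabla R=dR+R\eta\qquad(R\in E),$$
so that $d(HR)=H\,\nabla R$.

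- $H\omega$ is closed exactly when $d\omega+\eta\wedge\omega=0$. We then call $\omega$ *$\eta$-closed*. Every $\nabla R$ is $\eta$-closed.
- $H\omega$ is called *exact* when $\omega\in\nabla E$.
- We call $\eta$ *torsion* if $m\eta=du/u$ for some integer $m\ge1$ and some $u\in E^\times$. In that case $H$ is algebraic.

**Theorem.** *Let $\eta$ be a closed form that is not torsion, and let $\omega$ be $\eta$-closed. Then either $\omega\in\nabla E$, or there are $F\in E\setminus k$, $T\in E^\times$, $R\in E$ and $f,g\in k(z)$ such that*
$$\eta=\frac{dT}{T}+g(F)\,dF,\qquad \omega=\nabla R+\frac{f(F)\,dF}{T}.\tag{1}$$

This gives the main theorem of [3] in full, with no conjectural hypothesis.

**Corollary** ([3, Theorem 1]). *Let $\mathbb K$ be a number field. Let $H$ be a transcendental hyperexponential function, let $dH/H$ and $\omega$ have coefficients in $\mathbb K(x)$, and suppose that $H\omega$ is closed.*

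1. *There are $F\in\overline{\mathbb K}(x)$ and a function $J(z,x)$, rational in $x$, with $\int H\omega=H(x)\,J(F(x),x)$.*
2. *If $H\omega$ is not exact, there are also $f,g\in\overline{\mathbb K}(z)$ and $R,T\in\overline{\mathbb K}(x)$ with*
$$H=T\exp\int^{F}g(z)\,dz,\qquad \int H\omega=\int^{F}f(z)\,e^{\int g(z)dz}\,dz+HR .$$

*Proof.* Apply the Theorem with $k=\overline{\mathbb K}$. If $\omega=\nabla R$, then $H\omega$ is exact, and we take $J=R$ and any $F$.

Otherwise (1) holds. Its first identity says that $H=T\,e(F)$, where $e(z)=\exp\int g(z)\,dz$ with a suitable constant of integration. Its second identity, multiplied by $H$, reads
$$H\omega=d(HR)+f(F)\,e(F)\,dF .$$
This is part 2. Part 1 follows with
$$J(z,x)=R(x)+\frac{1}{T(x)\,e(z)}\int f(z)\,e(z)\,dz.\qquad\square$$

### Previous results

Combot [3] proved the Corollary assuming Schanuel's conjecture. He shows that the periods of $H\omega$ vanish on the level sets of a rational function. If $H$ has an exponential factor, he argues at the essential singularity. If it has none, he uses monodromy and the algebraic independence of the numbers $e^{2\pi i\lambda_j}$, where the $\lambda_j$ are independent irrational exponents of $H$. For one exponent this is the Gelfond–Schneider theorem, and for several he needs the conjecture. His proof also uses results on the decomposition and spectrum of rational functions and on rational solutions of integrable connections.

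Earlier, Cousin and Pereira [4] proved an unconditional structure theorem for transversely affine foliations, and for reducible flat rank two connections, on complex projective manifolds with first Betti number zero. It expresses the same dichotomy geometrically, up to finite covers. Their proof rests on the structure theory of representations of quasi-projective fundamental groups in $\mathrm{Aff}(\mathbb C)$, on Picard–Fuchs equations, and on the semi-local theory of such foliations.

### What is new

The contribution of this paper is the proof. It uses no transcendental number theory, periods, monodromy or Hodge theory, and it works over every algebraically closed field of characteristic $0$. One argument covers $H$ with and without an exponential factor. Where [3] needs algebraic independence of the $e^{2\pi i\lambda_j}$, we need only linear independence of the $\lambda_j$ over $\mathbb Q$, which is arranged by choosing a basis.

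The plan of first proving exactness along the level sets of one function is Combot's. The pole reduction in Step 2 of Section 3 adapts the standard residue computation for logarithmic connections, due to Deligne [5, Ch. II]; see also [6, §2]. The same computation underlies the algebraic proof of the monodromy theorem [9]. No result from these works is used.

### Quoted facts

We use four classical facts, none of which concerns differential forms.

**(A) Blowing up the plane** [10, Ch. IV, §3.3], [7, V.3.9]. Given a nonconstant rational function $t$ and a curve $C$ on $\mathbb P^2$, there is a sequence of point blow-ups $X\to\mathbb P^2$ such that $t:X\to\mathbb P^1$ is a morphism and the preimage of $C$ has simple normal crossings.

**(B) Bertini's theorem** [7, II.8.18]. On a smooth projective surface, the union of a simple normal crossing curve and a general hyperplane section has simple normal crossings.

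**(C) Serre's theorem** [7, III.5.2]. Let $V$ be projective over a noetherian ring $\Lambda$, and let $\mathcal F$ be a coherent sheaf on $V$. Then $H^0(V,\mathcal F)$ is a finitely generated $\Lambda$-module, and $H^1(V,\mathcal F(N))=0$ for all large $N$.

**(D) Lüroth's theorem** in several variables [8]. For a field $K$ of characteristic $0$, every field between $K$ and $K(x_1,x_2)$ of transcendence degree $1$ over $K$ has the form $K(y)$.

### Notation

For a $k$-derivation $\delta$ of $E$, write $\nabla_\delta R=\delta R+\eta(\delta)R$. If $\omega$ is $\eta$-closed and $\delta,\delta'$ commute, then evaluating $d\omega+\eta\wedge\omega=0$ on $(\delta,\delta')$ gives
$$\nabla_\delta\big(\omega(\delta')\big)=\nabla_{\delta'}\big(\omega(\delta)\big).\tag{2}$$

## 2. Choosing a function $t$

**Lemma.** *A closed form $\eta$ that is not torsion can be written in one of the two ways*

**(a)** $\displaystyle\quad \eta=d(1/t)+\sum_j\lambda_j\frac{du_j}{u_j}$,

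**(b)** $\displaystyle\quad \eta=\lambda\frac{dt}{t}+\sum_j\lambda_j\frac{du_j}{u_j}\quad$ *with* $\ \lambda\notin\mathbb Q+\sum_j\mathbb Q\lambda_j$,

*where $t\in E\setminus k$, $u_j\in E^\times$ and $\lambda,\lambda_j\in k$.*

*Proof.* We first recall why every closed form $\eta=\sum\eta_i\,dx_i$ can be written
$$\eta=dG+\sum_l c_l\frac{dP_l}{P_l},\qquad G\in E,\quad P_l\in E^\times,\quad c_l\in k .$$
This is classical; see [2] or [1, §3].

Expand $\eta_1$ in partial fractions in $x_1$. For $i\ge2$, the function $\partial_i\eta_1=\partial_1\eta_i$ has no residues in $x_1$. So the residues of $\eta_1$ are killed by $\partial_2,\dots,\partial_n$, and they lie in $k$. Grouping the poles with equal residue gives $\eta_1=\partial_1G+\sum c_l\,\partial_1P_l/P_l$ with $G,P_l\in E$. Subtracting $dG+\sum c_l\,dP_l/P_l$ from $\eta$ leaves a closed form without $dx_1$. That form is independent of $x_1$, and we conclude by induction on $n$.

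If $G\notin k$, take $t=1/G$. This is (a).

Suppose $G\in k$. Take a $\mathbb Q$-basis of $\mathbb Q+\sum\mathbb Qc_l$ that begins with $1$. Dividing it by a suitable integer, we get a basis $\lambda_0,\dots,\lambda_r$ with $\lambda_0\in\mathbb Q$ in which all the $c_l$ have integer coordinates. Then $\eta=\sum_{j=0}^r\lambda_j\,du_j/u_j$, where each $u_j$ is a product of integer powers of the $P_l$. Since $\eta$ is not torsion, some $u_i$ with $i\ge1$ is nonconstant. Take $t=u_i$ and $\lambda=\lambda_i$. This is (b). $\square$

## 3. Two variables: exactness along the level curves of $t$

**Proposition.** *Let $n=2$, and let $\eta$ be as in (a) or (b). Then every $\eta$-closed form $\omega$ lies in $\nabla E+E\,dt$.*

*Proof.* Put $\varepsilon=1$ in case (a) and $\varepsilon=0$ in case (b).

**Step 1. The setting.** Apply (A) to $t$ and to a curve containing the poles of $\omega$ and the zeros and poles of $t$ and of the $u_j$. Let $D\subset X$ be the union of the preimage of this curve and a general hyperplane section $A$ of $X$. By (B), $D$ has simple normal crossings.

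We work on $V=X\setminus t^{-1}(\infty)$. Through the graph of $t$, this surface is projective over $k[t]$, with $\mathcal O(1)=\mathcal O(A)$. Let $Y$ be the divisor of zeros of $t$.

At a point of $V$, choose local parameters $z,w$ such that each branch of $D$ through the point is $z=0$ or $w=0$. Put $\delta=z\partial_z$ if $z=0$ is a branch of $D$, and $\delta=\partial_z$ otherwise. Define $\delta'$ from $w$ in the same way. These two derivations commute.

For a divisor $B$ supported on $D$, let $\mathcal O(B)$ be the sheaf of rational functions $s$ on $V$ with $\operatorname{div}(s)+B\ge0$. Let
$$W(B)=H^0\big(V,\ \Omega^1(\log D)\otimes\mathcal O(B)\big).$$
Concretely, a form $\alpha$ lies in $W(B)$ if and only if, at every point of $V$, both $\alpha(\delta)$ and $\alpha(\delta')$ lie in $\mathcal O(B)$.

The derivations $\delta,\delta'$ preserve every $\mathcal O(B)$. The forms $dt/t$ and $du_j/u_j$ lie in $W(0)$, and so does $t^\varepsilon\eta$, because $t\,d(1/t)=-dt/t$. Hence
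$$t^\varepsilon\nabla_\delta\ \text{ and }\ t^\varepsilon\nabla_{\delta'}\ \text{ preserve every }\mathcal O(B).\tag{3}$$

**Step 2. Lowering a pole.** *Let $Z$ be an irreducible component of $Y$, and let $B$ be a divisor supported on $D$ with $H^1(V,\mathcal O(B-Z))=0$. Then for every $\eta$-closed $\alpha\in W(B)$ there is $R\in E$ with $\alpha-\nabla R\in W(B-Z)$.*

At points of $Z$, take $z$ to be a local equation of $Z$, so that $\delta=z\partial_z$. Write $\equiv$ for congruence modulo $\mathcal O(B-Z)=z\,\mathcal O(B)$, and let $b$ be the coefficient of $Z$ in $B$.

A local section $s$ of $\mathcal O(B)$ is a regular function times a monomial $z^{-b}w^{-b'}$ that generates $\mathcal O(B)$. Therefore $\delta s\equiv-bs$. Similarly, if $u$ is $t$ or one of the $u_j$, then $\delta u/u$ restricts to the constant $\operatorname{ord}_Zu$ on $Z$. It follows that
$$t^\varepsilon\nabla_\delta s\equiv c\,s\qquad\text{for every local section $s$ of }\mathcal O(B),\tag{4}$$
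where
$$c=\begin{cases}-\operatorname{ord}_Zt&\text{in case (a)},\\[2pt] \lambda\operatorname{ord}_Zt+\sum_j\lambda_j\operatorname{ord}_Zu_j-b&\text{in case (b)}.\end{cases}$$
In both cases $c\ne0$, because $\operatorname{ord}_Zt>0$ and, in case (b), $\lambda\notin\mathbb Q+\sum\mathbb Q\lambda_j$. This is the only use of the transcendence of $H$.

The class of $\alpha(\delta)$ modulo $\mathcal O(B-Z)$ is the residue of $\alpha$ along $Z$. It does not depend on the parameters, since changing them alters $\delta$ by $z$ times a combination of $\delta$ and $\delta'$ with regular coefficients. So it is a global section of $\mathcal O(B)/\mathcal O(B-Z)$. As $H^1(V,\mathcal O(B-Z))=0$, it lifts to some $S\in H^0(V,\mathcal O(B))$.

Put $R=t^\varepsilon S/c$ and
$$\beta=\alpha-\nabla R=\alpha-\frac1c\big(t^\varepsilon\nabla S+\varepsilon S\,dt\big).$$
Then $\beta$ is $\eta$-closed, and $\beta\in W(B)$ by (3). It remains to check that $\beta(\delta)\equiv\beta(\delta')\equiv0$ at the points of $Z$.

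By (4), and because $\delta t$ vanishes on $Z$,
$$\beta(\delta)\equiv\alpha(\delta)-S\equiv0 .$$
Now apply (4), then (2), then (3) for the divisor $B-Z$:
$$c\,\beta(\delta')\ \equiv\ t^\varepsilon\nabla_\delta\big(\beta(\delta')\big)\ =\ t^\varepsilon\nabla_{\delta'}\big(\beta(\delta)\big)\ \equiv\ 0 .$$
Thus $\beta\in W(B-Z)$.

**Step 3. Iterating.** Write $Y=Z_1+\dots+Z_q$, repeating components according to multiplicity. Since $\omega$ is regular outside $D$, it lies in some $W(B_0)$. Put $B=B_0+NA$ with $N$ large. Then $\omega\in W(B)$, and (C) gives
$$H^1\big(V,\mathcal O(B-Z_1-\dots-Z_i)\big)=0\qquad(1\le i\le q).$$
Because $mY$ is the divisor of $t^m$ on $V$, the same vanishing holds with $B-mY$ in place of $B$, for every $m$. So we may apply Step 2 to $Z_1,\dots,Z_q$ in turn, and repeat this cycle $m$ times. Since $W(B-mY)=t^mW(B)$, we obtain
$$\omega\in\nabla E+t^m\,W(B)\qquad\text{for every }m\ge0.\tag{5}$$

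Let $Q$ be the quotient of the space of all forms by $\nabla E+E\,dt$. It is a $k(t)$-vector space, because
$$\varphi(t)\,\nabla R=\nabla\big(\varphi(t)R\big)-\varphi'(t)R\,dt\qquad\text{for }\varphi(t)\in k(t).$$
The image $M$ of $W(B)$ in $Q$ is therefore a torsion-free $k[t]$-module. It is finitely generated by (C), so it is free, and $\bigcap_m t^mM=0$. By (5), the class of $\omega$ lies in this intersection. Hence $\omega\in\nabla E+E\,dt$. $\square$

## 4. Proof of the Theorem

We use induction on $n$. For $n=1$, (1) holds with $F=x_1$, $T=1$ and $R=0$.

Let $n\ge2$. Take $t$ from the Lemma, and number the variables so that $\partial_1t\ne0$. Then $t,x_2,\dots,x_n$ is a transcendence basis of $E/k$. Let $\xi_1,\dots,\xi_n$ be the partial derivatives with respect to this basis. They are commuting derivations of $E$. Put
$$\xi=\xi_2=\partial_2-\frac{\partial_2t}{\partial_1t}\,\partial_1,\qquad K=k(x_3,\dots,x_n).$$

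**Applying the Proposition.** Treat $x_3,\dots,x_n$ as constants, and apply the Proposition over $\overline K$ to the $(dx_1,dx_2)$-parts of $\eta$ and $\omega$. The expression (a) or (b) persists, and $t$ is still nonconstant. Since $\xi t=0$, evaluating the conclusion on $\xi$ gives
$$\omega(\xi)=\nabla_\xi R\qquad\text{for some }R\in\overline K(x_1,x_2).$$
This equation is linear in $R$, with coefficients in $E$. Averaging $R$ over its finitely many conjugates under $\operatorname{Gal}(\overline K/K)$, we may assume $R\in E$.

The assertion of the Theorem is unchanged if we replace $\omega$ by $\omega-\nabla R$. So we may assume $\omega(\xi)=0$. If now $\omega=0$, we are in the exact case and are done.

**Removing a variable.** Otherwise, let $h$ be one of the nonzero coefficients $\omega(\xi_i)$. By (2), $\nabla_\xi h=0$. Replace $H$ by $hH$; that is, put
$$\eta'=\eta+\frac{dh}{h},\qquad\omega'=\frac{\omega}{h}.$$
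Then $\eta'$ is closed and not torsion, $\omega'$ is $\eta'$-closed, and $\eta'(\xi)=\omega'(\xi)=0$. Closedness of $\eta'$, and (2) for the pair $(\eta',\omega')$, now give
$$\xi\big(\eta'(\xi_i)\big)=0,\qquad \xi\big(\omega'(\xi_i)\big)=0\qquad\text{for all }i.$$
So $\eta'$ and $\omega'$ are combinations of $dt,dx_3,\dots,dx_n$ with coefficients in the field $E'=\ker\xi$. This field contains $K(t)$, so $\eta'$ and $\omega'$ are forms over $E'$.

Since $\xi\neq0$, the field $E$ is not algebraic over $E'$. Hence $E'$ has transcendence degree $1$ over $K$. By (D), $E'=k(y,x_3,\dots,x_n)$ is a rational function field in $n-1$ variables.

**Conclusion.** Apply the induction hypothesis to $(\eta',\omega')$ over $E'$. Write $\nabla'R'=dR'+R'\eta'$, and note that $h\,\nabla'R'=\nabla(hR')$.

If $\omega'=\nabla'R'$, then $\omega=\nabla(hR')\in\nabla E$. Otherwise
$$\eta'=\frac{dT'}{T'}+g(F)\,dF,\qquad\omega'=\nabla'R'+\frac{f(F)\,dF}{T'},$$
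and (1) holds for $(\eta,\omega)$ with $T=T'/h$ and $R=hR'$. $\blacksquare$

## References

1. S. Chen, D. A. Cox, Y. Wang, *Symbolic integration of differential forms: from Abel to Zeilberger*, arXiv:2601.00721 (2026).
2. C. Christopher, *Liouvillian first integrals of second order polynomial differential equations*, Electron. J. Differential Equations 1999, No. 49.
3. T. Combot, *Symbolic integration of hyperexponential 1-forms*, Proc. ISSAC 2019; arXiv:1901.09029.
4. G. Cousin, J. V. Pereira, *Transversely affine foliations on projective manifolds*, Math. Res. Lett. 21 (2014); arXiv:1305.2175.
5. P. Deligne, *Équations différentielles à points singuliers réguliers*, Lecture Notes in Math. 163, Springer, 1970.
6. H. Esnault, E. Viehweg, *Lectures on Vanishing Theorems*, DMV Seminar 20, Birkhäuser, 1992.
7. R. Hartshorne, *Algebraic Geometry*, Graduate Texts in Math. 52, Springer, 1977.
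8. J. Igusa, *On a theorem of Lueroth*, Mem. Coll. Sci. Univ. Kyoto Ser. A Math. 26 (1951), no. 3.
9. N. M. Katz, *The regularity theorem in algebraic geometry*, Actes du Congrès International des Mathématiciens (Nice, 1970), vol. 1.
10. I. R. Shafarevich, *Basic Algebraic Geometry 1*, Springer.
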